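\documentclass[12pt, reqno]{amsart}

\usepackage{amsmath, amssymb, amsthm}
\usepackage{enumerate}
\usepackage[linktocpage=true]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem*{thma}{Theorem A}
\newtheorem*{thmb}{Theorem B}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{definition}
\newtheorem{notn}[thm]{Notation}

\newcommand{\diam}{\operatorname{diam}}
\newcommand{\dist}{\operatorname{dist}}
\renewcommand{\mod}{\operatorname{mod}}

\numberwithin{equation}{section}
\newcommand{\thmref}[1]{Theorem~\ref{#1}}
\newcommand{\propref}[1]{Proposition~\ref{#1}}
\newcommand{\lemref}[1]{Lemma~\ref{#1}}
\newcommand{\corref}[1]{Corollary~\ref{#1}}
\newcommand{\secref}[1]{Section~\ref{#1}}

\newcommand{\bbZ}{\mathbb Z}
\newcommand{\bbR}{\mathbb R}
\newcommand{\bbC}{\mathbb C}
\newcommand{\bbD}{\mathbb D}
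\newcommand{\pbbD}{{\partial \mathbb D}}
\newcommand{\cbbD}{\overline{\mathbb D}}
\newcommand{\cR}{\mathcal R}

\title[Local Connectivity at Siegel Boundaries]{A Short Proof of Local Connectivity at Bounded Type Siegel Boundaries of Polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
J.~Yang proved that a connected polynomial Julia set is locally connected along the boundary of any Siegel disk of bounded type, and that such a disk never lies in a hedgehog. We give a short proof of both theorems, in every degree and with no condition on the critical orbits. An area count shows that inverse branches contract near the Siegel boundary, and this forces external rays to land on it uniformly. The proof uses no Blaschke product model, no puzzles and no Covering Lemma.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Let $f$ be a polynomial of degree $d \geq 2$. The points with bounded orbit form the {\it filled Julia set} $K_f$, and its boundary is the {\it Julia set} $J_f$. A {\it Siegel disk} $\Delta_f$ is a periodic component of the interior of $K_f$ on which the return map is conformally conjugate to an irrational rotation $z \mapsto e^{2\pi i \rho}z$ of the unit disk $\bbD$. The {\it rotation number} $\rho$ is {\it of bounded type} if its continued fraction coefficients are bounded. Passing to an iterate does not change $J_f$, so we always take $\Delta_f$ to be fixed, with its center at $0$.

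We call $J_f$ {\it locally connected at $x$} if the connected relatively open subsets of $J_f$ containing $x$ form a neighborhood basis at $x$. A {\it Siegel continuum} is a compact connected set $H \supset \overline{\Delta_f}$ such that $f(H) \subset H$ and $f|_H$ is injective. A Siegel continuum other than $\overline{\Delta_f}$ is a {\it Siegel hedgehog}; the name goes back to P\'erez-Marco \cite{PM}.

This paper gives a new proof of the two main theorems of Yang \cite{Y}.

\begin{thma}[Local connectivity]
Let $\Delta_f$ be a Siegel disk of bounded type of a polynomial $f$ of degree $d \geq 2$. If $J_f$ is connected, then it is locally connected at each point of $\partial \Delta_f$.
\end{thma}

\begin{thmb}[Absence of hedgehogs]
Let $\Delta_f$ be a Siegel disk of bounded type of a polynomial $f$ of degree $d \geq 2$, whose Julia set may be disconnected. Then every Siegel continuum containing $\Delta_f$ is equal to $\overline{\Delta_f}$.
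\end{thmb}

\subsection{Background}

Like \cite{Y}, we start from the regularity of the Siegel boundary itself. It is due to Douady, Ghys, Herman and \'Swi\c atek in degree two \cite{Do}, to Zakeri in degree three \cite{Za}, and was announced by Shishikura for all polynomials. We quote Zhang's published version.

\begin{thm}[Zhang \cite{Zh}]\label{quasicircle}
If a rational map of degree at least two has a fixed Siegel disk of bounded type, then the boundary of this disk is a quasicircle passing through a critical point.
\end{thm}

\thmref{quasicircle} does not describe how the rest of the Julia set is attached to $\partial \Delta_f$. For quadratic polynomials, Petersen \cite{Pe} proved that the whole Julia set is locally connected, and Yampolsky \cite{Ya} derived this again from complex bounds for critical circle maps. In higher degree there can be critical points off $\partial \Delta_f$ whose orbits accumulate on $\partial \Delta_f$, and they are the main difficulty.

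Yang \cite{Y} handles these critical points by constructing a Blaschke product model and a puzzle made of bubble rays. He then bounds the moduli of puzzle annuli, using a priori bounds for circle maps and the Covering Lemma of Kahn and Lyubich \cite{KaLy}. The later rigidity theorems of \cite{YZh} and \cite{DrY} build on this work. Wang, F.~Yang, G.~Zhang and Y.~Zhang \cite{WYZZ} found a way to avoid puzzles. They prove that pullbacks shrink near bounded type Siegel boundaries of rational maps, provided that the part of the postcritical set off the boundary stays at a positive distance from it. \thmref{contraction} below is a statement of the same kind. It concerns only the branches that follow the boundary, but it needs no assumption on the postcritical set.

Besides \thmref{quasicircle}, we use only textbook facts and, for Theorem B with disconnected $J_f$, the Straightening Theorem \cite{DoHu}. No result of \cite{Y} is used.

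\subsection{Strategy of proof}

A quasiconformal change of coordinate turns $\Delta_f$ into $\bbD$, and $f$ into a map $F$ that rotates $\cbbD$ rigidly (\secref{sec:model}). The proof then has four steps.

First, a disk of radius $r$ centered on $\pbbD$ can be pulled back along $\pbbD$ for a time of order $1/r$ with bounded degree and bounded growth (\secref{sec:a priori}). This is an induction on $r$ which treats all critical points alike. Playing degree against diameter in this way is in the spirit of Ma\~n\'e \cite{Ma}. It follows that preimages of $\bbD$ contain round disks of definite size at every place and scale along $\pbbD$. For quadratic polynomials, estimates of both kinds appear in McMullen \cite{Mc}.

Second, the iterated preimages of such a round disk are pairwise disjoint, so few of those near $\pbbD$ can be large. Counting their areas shows that the inverse branches along $\pbbD$ shrink exterior half-disks of a fixed size to points (\secref{sec:contraction}). This is the central step.

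Third, contraction produces an external ray landing at each point of $\pbbD$, at a uniform rate (\secref{sec:rays}). Here we follow the construction that Benini and Lyubich \cite{BeLy} gave for repelling points and hyperbolic sets; see also Przytycki \cite{Pr}.

Fourth, pairs of these rays cut out small neighborhoods of points of $\pbbD$. Both theorems then follow by plane topology (Sections \ref{sec:lc} and \ref{sec:hedgehog}).

\section{Quasiregular Model}\label{sec:model}

By \thmref{quasicircle}, the linearizing map $\Delta_f \to \bbD$ extends to a $Q$-quasiconformal homeomorphism $h : \bbC \to \bbC$ for some $Q \geq 1$ (see \cite[Chapter IV]{Ah}). Let
$$
F := h \circ f \circ h^{-1}, \qquad K := h(K_f), \qquad J := h(J_f), \qquad \lambda := e^{2\pi i \rho}.
$$
The critical points and critical values of $F$ are the $h$-images of those of $f$ in $\bbC$. We have $F(z) = \lambda z$ on $\cbbD$, and $\pbbD \subset J$ contains a critical point. All constants may depend on $f$ and $h$.

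\begin{notn}
The open disk of radius $r$ about $z$ is $B(z,r)$. For $x \in \pbbD$ and $k \geq 0$, we write
$$
x_k := \lambda^{-k}x \qquad\text{and}\qquad D(x,r) := B(x,r) \setminus \cbbD.
$$
\end{notn}

We use two standard properties of rotations of bounded type. There is $\kappa \in (0,1)$ such that
\begin{equation}\label{eq:separated}
|\lambda^k - 1| \geq \kappa/k \qquad\text{for all } k \geq 1,
\end{equation}
and such that for all $x, y \in \pbbD$ and $0 < s \leq 1$,
\begin{equation}\label{eq:dense}
|x_k - y| < s \qquad\text{for some } 1 \leq k \leq 1/(\kappa s).
\end{equation}
The first is equivalent to bounded type. For the second, let $q_n$ be the denominators of the convergents of $\rho$. Then $q_n$ consecutive points of an orbit are $4\pi/q_n$-dense in $\pbbD$, and $q_{n+1}/q_n$ is bounded.

Let $V \subset \bbC$ be a bounded Jordan domain. A {\it $k$th pullback} of $V$ is a component $U$ of $F^{-k}(V)$. Since $f$ is a polynomial, $U$ is again a Jordan domain, by the maximum principle, and $F^k : U \to V$ is a branched covering. If a pullback contains $l$ critical points, counted with multiplicity, then $F$ has degree $1 + l \leq 2^l$ on it by the Riemann--Hurwitz formula. Hence, if each critical point lies in at most $m$ of the domains $U, F(U), \ldots, F^{k-1}(U)$, then
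\begin{equation}\label{eq:degree}
\deg(F^k|_U) \leq 2^{m(d-1)}.
\end{equation}

We need the following familiar form of the Koebe principle for maps of bounded degree.

\begin{lem}[Bounded distortion]\label{distortion}
For every $A \geq 4$, there is $C = C(A) \geq 1$ with the following property. Let $V' \Subset V$ be bounded Jordan domains, and let $U' \subset U$ be $k$th pullbacks of $V'$ and $V$. Suppose that
$$
\diam V \leq A \dist(V', \partial V) \qquad\text{and}\qquad \deg(F^k|_U) \leq A.
$$
Then the following holds for every $p \in U'$.
\begin{enumerate}[i)]
\item We have $\diam U' \leq C \dist(p, \partial U)$.
\item If $E = B(F^k(p), s) \subset V'$ and $\diam V \leq As$, then the $k$th pullback of $E$ containing $p$ contains $B(p, C^{-1}\diam U')$.
\end{enumerate}
\end{lem}

\begin{proof}
Write $\mod(V, V')$ for the modulus of the annulus $V \setminus \overline{V'}$. Whatever the shape of $V' \Subset V$, we have
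\begin{equation}\label{eq:moduli}
(AQ^2)^{-1}\mod(V, V') \leq \mod(U, U') \leq Q^2 \mod(V, V').
\end{equation}
The factor $Q^2$ accounts for $h$, so it is enough to check this for a holomorphic map. Pulling back a conformal metric multiplies its area by the degree, which gives the left inequality. Every path crossing $V \setminus \overline{V'}$ lifts to a path crossing $U \setminus \overline{U'}$, and holomorphic maps do not decrease extremal length, which gives the right one.

Testing with the Euclidean metric shows that $\mod(V, V') \geq 1/(\pi A^2)$. So $\mod(U, U')$ is bounded below in terms of $A$. The annulus $U \setminus \overline{U'}$ separates $U'$ from $\partial U$ and $\infty$. By Teichm\"uller's modulus theorem \cite[Chapter III]{Ah}, the modulus of such an annulus tends to $0$ with the ratio $\dist(p, \partial U)/\diam U'$. This proves i).

For ii), let $E' := B(F^k(p), s/2)$, and let $W' \subset W$ be the $k$th pullbacks of $E'$ and $E$ containing $p$. Since $V \subset B(F^k(p), As)$, the right inequality of \eqref{eq:moduli} gives
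$$
\mod(U, W') \leq Q^2 \mod(V, E') \leq \frac{Q^2}{2\pi}\log(2A).
$$
The annulus $U \setminus \overline{W'}$ contains $\{\diam W' < |z - p| < \dist(p, \partial U)\}$. Therefore $\dist(p, \partial U) \leq (2A)^{Q^2}\diam W'$. Applying i) to the pairs $(V, V')$ and $(E, E')$, we get
$$
\diam U' \leq C(2A)^{Q^2}\diam W' \leq C^2(2A)^{Q^2}\dist(p, \partial W).
$$
This is ii), after enlarging $C$.
\end{proof}

\section{A Priori Bounds for Pullbacks Along the Circle}\label{sec:a priori}

For $x \in \pbbD$ and $r > 0$, let $U_k(x,r)$ be the $k$th pullback of $B(x,r)$ that contains $x_k$. Then $F(U_{k+1}(x,r)) = U_k(x,r)$. Since $F$ rotates $\cbbD$,
$$
U_k(x,r) \cap \cbbD = B(x_k, r) \cap \cbbD.
$$
In particular, for $r \leq 1$,
\begin{equation}\label{eq:trace}
\diam U_k(x,r) \geq r \qquad\text{and}\qquad \dist(x_k, \partial U_k(x,2r)) \leq 2r.
\end{equation}

\begin{prop}[Bounded degree and size]\label{a priori}
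For every $M > 0$, there is $L(M) \geq 1$ such that for $x \in \pbbD$, $0 < r \leq 1$ and $0 \leq k \leq M/r$,
$$
\deg(F^k|_{U_k(x,2r)}) \leq L(M) \qquad\text{and}\qquad U_k(x,r) \subset B(x_k, L(M)r).
$$
\end{prop}

\begin{proof}
Suppose that $r \leq 1$, and that no point lies in more than $m$ of the domains $U_1(x,2r), \ldots, U_k(x,2r)$. By \eqref{eq:degree}, \lemref{distortion} i) and \eqref{eq:trace},
\begin{equation}\label{eq:overlap}
\deg(F^k|_{U_k(x,2r)}) \leq 2^{m(d-1)} \qquad\text{and}\qquad U_k(x,r) \subset B(x_k, C_m r),
\end{equation}
where $C_m$ depends only on $m$. Let $\epsilon := \kappa/(C_2 + 1) < 1$. We claim that for every $r > 0$,
\begin{equation}\label{eq:disjoint}
U_i(x,r) \cap U_j(x,r) = \varnothing \qquad\text{whenever } 0 < j - i \leq \epsilon/r.
\end{equation}

The claim is vacuous for $r > \epsilon$. So it suffices to deduce it for a radius $r \leq \epsilon$ from the claim for $2r$. Let $k := j - i \leq \epsilon/r$. If two of the domains $U_1(x,2r), \ldots, U_k(x,2r)$ meet, then their indices differ by more than $\epsilon/(2r)$. So no point lies in three of them, and $U_k(x,r) \subset B(x_k, C_2 r)$ by \eqref{eq:overlap}. On the other hand, \eqref{eq:separated} gives
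$$
|x_k - x| \geq \kappa/k \geq (C_2 + 1)r.
$$
Thus $B(x,r) \cap U_k(x,r)$ is empty. This set contains the image of $U_i(x,r) \cap U_j(x,r)$ under $F^i$, so \eqref{eq:disjoint} follows.

Now let $k \leq M/r$. By \eqref{eq:disjoint} for the radius $2r$, we may apply \eqref{eq:overlap} with $m = \lceil 2M/\epsilon \rceil$.
\end{proof}

We take $L(M)$ to be nondecreasing in $M$.

A {\it bubble} is a component of $\bigcup_{n \geq 0} F^{-n}(\bbD)$ other than $\bbD$. It is disjoint from $\cbbD$, and all its points first enter $\bbD$ at the same time $n \geq 1$. If $E$ is a subset of this bubble, then the points of $F^{-k}(E)$ first enter $\bbD$ at time $n + k$. Hence
\begin{equation}\label{eq:wander}
F^{-i}(E) \cap F^{-j}(E) = \varnothing \qquad\text{for } 0 \leq i < j.
\end{equation}

\begin{lem}[Bubbles at every scale]\label{bubbles}
There is $\eta \in (0, 1/4)$ such that for all $y \in \pbbD$ and $0 < s \leq 1$, the disk $B(y,s)$ contains a round disk of radius $2\eta s$ that lies in a bubble.
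\end{lem}

\begin{proof}
Let $c \in \pbbD$ be a critical point, and let $v := F(c)$. By \eqref{eq:dense}, we have $|v_k - y| < s/2$ for some $1 \leq k \leq 2/(\kappa s)$. Put $L := L(1/\kappa)$ and $r := s/(2L)$. Then $k \leq 1/(\kappa r)$, so \propref{a priori} gives
$$
U' := U_k(v,r) \subset B(v_k, s/2) \subset B(y,s)
\qquad\text{and}\qquad \deg(F^k|_{U_k(v,2r)}) \leq L.
$$
Since $F^{k-1}(v_k) = c$, the map $F^k : U' \to B(v,r)$ has degree at least two. The point $w := (1 - r/2)v$ has only one $F^k$-preimage in $\cbbD$, and that preimage is simple. So it has another one, $p \in U' \setminus \cbbD$.

The disk $B(w, r/2)$ lies in $\bbD \cap B(v,r)$. Its $k$th pullback containing $p$ therefore lies both in a bubble and in $U'$. By \lemref{distortion} ii) with $A = \max\{8, L\}$, and by \eqref{eq:trace}, this pullback contains $B(p, r/C)$. Take $\eta := 1/(5LC)$.
\end{proof}

\section{Contraction Near the Circle}\label{sec:contraction}

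\subsection{Inverse branches}

Fix $r_1 \in (0,1)$ such that the collar
$$
N := \{1 < |z| < 1 + r_1\}
$$
contains no critical point and no critical value of $F$. It may contain other points of the critical orbits.

Call $x \in \pbbD$ {\it regular} if none of $x_1, x_2, \ldots$ is critical. This excludes only countably many points. For regular $x$, the local inverse of $F$ that sends $x$ to $x_1$ continues over the simply connected domain $D(x, r_1) \subset N$. We obtain a branch
$$
g_x : D(x, r_1) \to \bbC \setminus \cbbD
$$
of $F^{-1}$, which extends continuously to $x$ by $g_x(x) = x_1$. Let
$$
g_x^k := g_{x_{k-1}} \circ \cdots \circ g_{x_1} \circ g_x,
$$
wherever this composition is defined.

If $L(M)r \leq r_1$ and $k \leq M/r$, then $g_x^k$ is defined on $D(x,r)$, and
\begin{equation}\label{eq:branches}
g_x^k(D(x,r)) \subset U_k(x,r) \subset B(x_k, L(M)r) \subset B(x_k, r_1).
\end{equation}
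This follows by induction on $k$. Indeed, the image of $D(x,r) \cup \{x\}$ under $g_x^k$ is a connected subset of $F^{-k}(B(x,r))$ containing $x_k$. Together with \propref{a priori}, this gives \eqref{eq:branches}, and so $g_{x_k}$ can be applied next.

The goal of this section is to remove the restriction on $k$.

\begin{thm}[Uniform contraction]\label{contraction}
There are $r_0 \in (0,1)$ and $C_0 > 0$ such that for every regular $x \in \pbbD$ and every $k \geq 1$, the branch $g_x^k$ is defined on $D(x, r_0)$, and
$$
g_x^k(D(x, r_0)) \subset D(x_k, C_0/k).
$$
\end{thm}

\subsection{The area count}

It suffices to gain a factor of two, at a time that may depend on the point.

\begin{prop}\label{halving}
There are $M > 0$ and $r_0 \in (0, r_1/L(M)]$ with the following property. If $x \in \pbbD$ is regular, $0 < r \leq r_0$ and $z \in D(x,r)$, then
$$
g_x^k(z) \in D(x_k, r/2) \qquad\text{for some } 1 \leq k \leq M/r.
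$$
\end{prop}

We will join $x$ to $z$ by a path made of $O(\log M)$ pieces. Each piece has a large preimage at only $O((\log M)^2/r)$ of the $M/r$ available times, so at some time all the preimages are small.

\begin{proof}
Let $n$ be a large integer, to be chosen at the end, and put
$$
\nu := 2n + 3, \qquad M := \kappa 2^{n-3}, \qquad r_0 := \frac{r_1}{5L(5M)}.
$$
Throughout the proof, $1 \leq k \leq M/r$. By \eqref{eq:branches} applied to $5M$ and $5r$, the branch $g_x^k$ is defined on $D(x,5r)$, and
\begin{equation}\label{eq:room}
g_x^k(D(x,5r)) \subset U_k(x,5r) \subset B(x_k, r_1) \subset \cbbD \cup N.
\end{equation}

\smallskip
\noindent{\it Step 1: The pieces.}
Let $y := z/|z|$, so that $|y - x| < r$. Go from $x$ radially out to $(1+r)x$, then along the shorter circular arc to $(1+r)y$, and then radially in to $z$. Cut this path at its two corners, and at the points of modulus $1 + 2^{-l}r$ for $1 \leq l \leq n$. This gives at most $\nu$ {\it pieces}.

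Let $\sigma$ be a piece. The largest modulus on $\sigma$ is $1 + 2^{-l}r$ for some $0 \leq l \leq n$. Put $s := 2^{1-l}r$. Put $w := y$ if $\sigma$ belongs to the last radial segment, and $w := x$ otherwise. Then $\sigma \subset B(w,s)$, and if $l < n$, then $|\zeta| \geq 1 + s/4$ for all $\zeta \in \sigma$. With $\eta$ as in \lemref{bubbles}, define Jordan domains $V' \Subset V$ by
\begin{align*}
V &:= B(w,2s), & V' &:= B(w,s) && \text{if } l = n,\\
V &:= D(w,2s), & V' &:= \{\zeta \in B(w,s) : |\zeta| > 1 + \eta s\} && \text{if } l < n.
\end{align*}
In both cases,
$$
\sigma \subset V' \subset V \subset B(x,5r), \qquad \diam V \leq 4s, \qquad \dist(V', \partial V) \geq \eta s.
$$
Take the disk in $B(w,s)$ given by \lemref{bubbles}, and halve its radius. We obtain a round disk $E_\sigma \subset V'$ of radius $\eta s$ that lies in a bubble.

\smallskip
\noindent{\it Step 2: Pulling back one piece.}
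Let $W_k' \subset W_k$ be the $k$th pullbacks of $V'$ and $V$ that contain $g_x^k(\sigma)$. Then $F(W_k) = W_{k-1}$, where $W_0 := V$, and $W_k \subset U_k(x,5r)$.

Suppose that a critical point $c$ lies in $W_i \cap W_j$ with $1 \leq i < j \leq M/r$. By \eqref{eq:room}, we have $c \in \pbbD$. So $V$ contains the points $\lambda^i c$ and $\lambda^j c$ of $\pbbD$, which forces $l = n$. Then \eqref{eq:separated} gives
$$
\frac{\kappa}{j - i} \leq \diam V = 2^{3-n}r = \frac{\kappa r}{M},
$$
contradicting $j - i < M/r$. Hence $\deg(F^k|_{W_k}) \leq 2^{d-1}$ by \eqref{eq:degree}.

Now apply \lemref{distortion} ii), with $A = \max\{2^{d-1}, 4/\eta\}$, at a preimage in $W_k'$ of the center of $E_\sigma$. It gives a round disk
\begin{equation}\label{eq:round}
E_{\sigma,k} \subset W_k' \cap F^{-k}(E_\sigma) \qquad\text{of radius } C^{-1}\diam W_k',
\end{equation}
where $C$ is independent of $n$, and also of $x$, $z$, $r$, $\sigma$ and $k$. The disk $E_{\sigma,k}$ misses $\cbbD$, so it lies in $N$ by \eqref{eq:room}. For a fixed piece $\sigma$, these disks are pairwise disjoint by \eqref{eq:wander}.

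\smallskip
\noindent{\it Step 3: Counting.}
Suppose that $|g_x^k(z) - x_k| \geq r/2$ for all $1 \leq k \leq M/r$. Then for each such $k$, some piece $\sigma$ satisfies $\diam g_x^k(\sigma) \geq r/(2\nu)$. Assign $k$ to the first such piece along the path. The preimages of the earlier pieces are smaller, so $g_x^k(\sigma)$ begins within distance $r/2$ of $x_k$.

Let $\mu$ be the measure on $N$ with density $(|\zeta| - 1 + r)^{-2}$ with respect to area. Then
$$
\mu(N) = \int_0^{r_1} \frac{2\pi(1+t)}{(t+r)^2}\,dt \leq \frac{4\pi}{r}.
$$
Let $k$ be assigned to $\sigma$, and let $\delta := \diam W_k' \geq r/(2\nu)$. Every $\zeta \in E_{\sigma,k}$ satisfies
$$
|\zeta| - 1 + r \leq (r/2 + \delta) + r \leq 4\nu\delta.
$$
By \eqref{eq:round}, it follows that
$$
\mu(E_{\sigma,k}) \geq \frac{\pi(\delta/C)^2}{(4\nu\delta)^2} = \frac{\pi}{16C^2\nu^2}.
$$
By disjointness, at most $64C^2\nu^2/r$ times $k$ are assigned to any one piece. Summing over the pieces gives $M/r - 1 \leq 64C^2\nu^3/r$. Since $r \leq 1$, we conclude that
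$$
\kappa 2^{n-3} \leq 64C^2(2n+3)^3 + 1.
$$
As $C$ does not depend on $n$, we can fix $n$ at the outset so that this is false.
\end{proof}

\begin{proof}[Proof of \thmref{contraction}]
Take $M$ and $r_0$ from \propref{halving}, and let $z \in D(x,r_0)$. Applying the proposition repeatedly, we find times $0 = k_0 < k_1 < \cdots$ such that
$$
g_x^{k_i}(z) \in D(x_{k_i}, 2^{-i}r_0) \qquad\text{and}\qquad k_{i+1} - k_i \leq 2^iM/r_0.
$$
In particular, $g_x^k(z)$ is defined for all $k$. If $k_i < k \leq k_{i+1}$, then $k < 2^{i+1}M/r_0$, and \eqref{eq:branches} gives
$$
|g_x^k(z) - x_k| < L(M)2^{-i}r_0 < 2ML(M)/k.
$$
Take $C_0 := 2ML(M)$.
\end{proof}

\section{Landing of External Rays}\label{sec:rays}

In this section and the next, $J$ is connected. Let $\phi : \bbC \setminus K_f \to \bbC \setminus \cbbD$ be a B\"ottcher map, conjugating $f$ to $z \mapsto z^d$ (see \cite[Theorem 9.5]{Mi}). The {\it external ray} of angle $t \in \bbR/\bbZ$ is the curve
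$$
\cR_t(u) := h \circ \phi^{-1}(e^{u + 2\pi i t}), \qquad u > 0.
$$
The map $(t,u) \mapsto \cR_t(u)$ is a homeomorphism onto $\bbC \setminus K$, and $F$ multiplies both $t$ and $u$ by $d$. For each fixed $m \geq 1$,
\begin{equation}\label{eq:segments}
\sup_t \, \diam \cR_t([u/d^m, u]) \to 0 \qquad\text{as } u \to 0.
\end{equation}
Indeed, the corresponding segments for $f$ have constant hyperbolic length in $\bbC \setminus K_f$ and tend to $J_f$, and $h$ is uniformly continuous on compact sets.

\begin{prop}[Uniform landing]\label{landing}
There are a sequence $u_i \searrow 0$ and a function $t : \pbbD \to \bbR/\bbZ$ such that for all $x \in \pbbD$ and $i \geq 1$,
\begin{equation}\label{eq:landing}
|\cR_{t(x)}(u) - x| \leq 1/i \qquad\text{for } 0 < u \leq u_i.
\end{equation}
In particular, $\cR_{t(x)}$ lands at $x$.
\end{prop}

\begin{proof}
Fix a regular point $\xi \in \pbbD$ and an integer $m > 2C_0/r_0$. Since $\xi \in \partial K$, there are points $\cR_{t_0}(u_0) \in D(\xi, r_0)$ with $u_0$ arbitrarily small. Put $u_i := u_0/d^{im}$. By \eqref{eq:segments}, we can choose the point so that $\diam \cR_t([u_1, u_0]) < r_0/2$ for every $t$.

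We construct angles $t_j$ such that
$$
\gamma_j := \cR_{t_j}([u_j, u_0]) \subset D(\xi_{jm}, r_0).
$$
This holds for $j = 0$. Given $t_j$, the branch $g^m_{\xi_{jm}}$ is defined on $\gamma_j$ by \thmref{contraction}. A lift of a ray segment is a ray segment, so there is an angle $t_{j+1}$ with
\begin{equation}\label{eq:lift}
g^m_{\xi_{jm}}(\cR_{t_j}(u)) = \cR_{t_{j+1}}(u/d^m) \qquad\text{for } u_j \leq u \leq u_0.
\end{equation}
The lifted segment $\cR_{t_{j+1}}([u_{j+1}, u_1])$ lies within $C_0/m < r_0/2$ of $\xi_{(j+1)m}$. Adding the segment $\cR_{t_{j+1}}([u_1, u_0])$, we get $\gamma_{j+1} \subset D(\xi_{(j+1)m}, r_0)$, as required.

For $1 \leq i \leq j$, equation \eqref{eq:lift} and \thmref{contraction} give
$$
\cR_{t_j}([u_j, u_i]) = g^{im}_{\xi_{(j-i)m}}(\gamma_{j-i}) \subset B\big(\xi_{jm}, C_0/(im)\big) \subset B(\xi_{jm}, 1/i).
$$
Let $x \in \pbbD$. Since $m\rho$ is irrational, there is a sequence of indices $j \to \infty$ along which $\xi_{jm} \to x$ and $t_j$ converges. Call the limit $t(x)$. Passing to the limit, with $i$ and $u$ fixed, gives \eqref{eq:landing}.
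\end{proof}

Call $x \in \pbbD$ {\it precritical} if $F^n(x)$ is critical for some $n \geq 0$. There are only countably many such points. An orbit in $\pbbD$ visits each critical point at most once. So for any $x \in \pbbD$, the point $F^n(x)$ is not precritical once $n$ is large.

The next lemma is proved by the standard argument with wakes.

\begin{lem}\label{one ray}
If $x \in \pbbD$ is not precritical, then only one external ray lands at $x$, and the function $t$ is continuous at $x$.
\end{lem}

\begin{proof}
Suppose that rays of angles $\alpha \neq \beta$ land at $x$. Since $F^n$ is injective near $x$, the rays of angles $d^n\alpha$ and $d^n\beta$ are distinct. Together with their landing point $F^n(x)$, they divide the plane into two domains. Let $S_n$ be the one that does not contain the connected set $\cbbD \setminus \{F^n(x)\}$.

Let $n \neq n'$. The curve $\partial S_{n'}$ misses $\partial S_n$, and contains the point $F^{n'}(x) \notin \overline{S_n}$. So it misses $\overline{S_n}$. The connected set $\overline{S_n}$ thus lies on one side of $\partial S_{n'}$, and it contains the point $F^n(x) \notin S_{n'}$. Hence $S_n \cap S_{n'} = \varnothing$.

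Each $S_n$ contains all rays with angles in one of the two open arcs between $d^n\alpha$ and $d^n\beta$. These arcs are pairwise disjoint, so the distance between $d^n\alpha$ and $d^n\beta$ in $\bbR/\bbZ$ tends to $0$. But this distance is positive, and it is multiplied by $d$ whenever it is below $1/(2d)$. This is a contradiction.

Finally, if $\alpha$ is a limit of angles $t(y)$ as $y \to x$, then passing to the limit in \eqref{eq:landing} shows that $\cR_\alpha$ lands at $x$. So $\alpha = t(x)$.
\end{proof}

\section{Local Connectivity on the Circle}\label{sec:lc}

\begin{prop}[Small neighborhoods]\label{cuts}
Suppose that $x \in \pbbD$ is not precritical, and let $0 < \epsilon < 1$. Then there is a Jordan domain $W$ with $x \in W \subset B(x, \epsilon)$ such that
\begin{enumerate}[i)]
\item $\partial W \cap K$ is a chord $[a,b]$ whose endpoints $a, b \in \pbbD$ are not precritical; and
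\item $W \cap \pbbD$ is an open arc with endpoints $a$ and $b$.
\end{enumerate}
\end{prop}

\begin{proof}
Fix $i > 2/\epsilon$. Choose points $a, b \in \pbbD$ that are not precritical, close to $x$ and on opposite sides of it. Form a Jordan curve $\Gamma$ from the chord $[a,b]$, the two ray segments $\cR_{t(a)}((0,u_i])$ and $\cR_{t(b)}((0,u_i])$, and the arc of points $\cR_\alpha(u_i)$ with $\alpha$ in the shorter interval between $t(a)$ and $t(b)$. Then $\Gamma \cap K = [a,b]$. By \eqref{eq:landing} and the continuity of $t$ at $x$, we have $\Gamma \subset B(x,\epsilon)$ if $a$ and $b$ are close enough to $x$. Let $W \subset B(x,\epsilon)$ be the domain bounded by $\Gamma$.

The set $\cbbD \setminus [a,b]$ has two components, one containing $0$ and the other containing $x$. Both miss $\Gamma$. The midpoint of the chord lies in $\partial W$, so one of them is contained in $W$. As $0 \notin W$, the component containing $x$ lies in $W$, and the other misses $W$.
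\end{proof}

\begin{cor}\label{no limb}
If $Y \subset K \setminus \cbbD$ is connected, then every point of $\overline{Y} \cap \pbbD$ is precritical.
\end{cor}

\begin{proof}
Suppose that $x \in \overline{Y} \cap \pbbD$ is not precritical. Each domain $W$ in \propref{cuts} meets $Y$, while $\partial W$ misses $Y$. So $Y \subset B(x,\epsilon)$ for every $\epsilon > 0$. This is impossible, since $Y$ is nonempty and $x \notin Y$.
\end{proof}

We will use the Boundary Bumping Theorem \cite[Chapter V]{Na}: if $Z$ is a nonempty closed subset of a continuum $X$, then the closure of every component of $X \setminus Z$ meets $Z$.

\begin{proof}[Proof of Theorem A]
Since $h$ is a homeomorphism, we must show that $J$ is locally connected at each $x \in \pbbD$.

Suppose first that $x$ is not precritical. Let $W$, $a$ and $b$ be as in \propref{cuts}, and let $I := W \cap \pbbD$. We show that $W \cap J$ is connected. Let $Y$ be a component of $J \setminus \pbbD$ that meets $W$. It lies in $K \setminus \cbbD$, so it misses $\partial W$, and $Y \subset W$. By boundary bumping, $\overline{Y}$ contains a point of $\overline{W} \cap \pbbD = I \cup \{a,b\}$. By \corref{no limb}, this point is in $I$, so $Y \cup I$ is connected. The set $W \cap J$ is the union of $I$ and these components $Y$, and hence is connected.

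For general $x$, choose $n$ such that $y := F^n(x)$ is not precritical. Take $W \ni y$ as above, and let $W'$ be its $n$th pullback containing $x$. As $W$ shrinks to $y$, the domain $W'$ shrinks to $x$. In particular, we may assume that $x$ is the only $F^n$-preimage of $y$ in $W'$. Since $J$ is completely invariant, the map $F^n : W' \cap J \to W \cap J$ is both open and closed. Every nonempty open and closed subset of $W' \cap J$ therefore maps onto the connected set $W \cap J$, and so contains $x$. Hence $W' \cap J$ is connected.
\end{proof}

\section{Absence of Siegel Hedgehogs}\label{sec:hedgehog}

\begin{proof}[Proof of Theorem B]
Let $H$ be a Siegel continuum. It is bounded and forward invariant, so $H \subset K_f$.

Suppose first that $J_f$ is connected, and that $X := h(H)$ is larger than $\cbbD$. Let $Y$ be a component of $X \setminus \cbbD$. By boundary bumping, $\overline{Y}$ contains a point $x \in \pbbD$. The map $F^n$ is injective on $X$ and sends $\cbbD$ onto itself. So $F^n(Y)$ is a connected subset of $K \setminus \cbbD$ whose closure contains $F^n(x)$. For large $n$, the point $F^n(x)$ is not precritical, which contradicts \corref{no limb}.

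The general case reduces to this one in the usual way. Take a large round disk $V_0 \supset K_f$ with $f^{-1}(V_0) \Subset V_0$, and let $V_n$ be the component of $f^{-n}(V_0)$ containing $0$. Then $V_{n+1} \Subset V_n$, and the set $K^0 := \bigcap_n V_n$ is forward invariant and contains $H$. For large $n$, every critical point in $V_{n+1}$ belongs to $K^0$. There is at least one such point, by \thmref{quasicircle}. Thus $f : V_{n+1} \to V_n$ is a polynomial-like map of degree at least two with no escaping critical point. Its filled Julia set is connected and contains $H$.

By the Straightening Theorem \cite{DoHu}, this map is conjugate near its filled Julia set to a polynomial with connected Julia set, by a quasiconformal map that is conformal on the interior of the filled Julia set. The conjugacy takes $\Delta_f$ to a Siegel disk with rotation number $\rho$, and $H$ to a Siegel continuum containing it. By the first case, $H = \overline{\Delta_f}$.
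\end{proof}

\end{document}
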